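\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf A Phase Transition for Random Character Ratios}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}: Kerov's central limit theorem says that for fixed $k$, the spectrum of the Cayley graph of $S_n$ generated by $k$-cycles is asymptotically normal. This paper finds the limiting spectrum when $k$ depends on $n$ in an arbitrary way. There is a phase transition at $k=n^{1/3}$. Below it Kerov's theorem remains true. Above it the normalized character ratio tends to $0$ in probability, although its variance is $1$. In an explicit critical window the limit is normal with a smaller variance, which equals $1/2$ when $k$ has order $n^{1/3}$. More generally, the limiting spectrum is found for every sequence of conjugacy classes with a bounded number of nontrivial cycles.

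\begin{center}
2020 Mathematics Subject Classification: Primary 60C05, Secondary 05E10, 20C30, 60F05.
\end{center}

\begin{center}
Key words and phrases: character ratio, Plancherel measure, Cayley graph, martingale, phase transition, multiplicative chaos.
\end{center}

\section{Introduction}

Let $C$ be a conjugacy class of $S_n$ other than the identity, and consider the Cayley graph which it generates. How are its $n!$ eigenvalues distributed? By a result of Diaconis and Shahshahani \cite{DS}, a uniformly chosen eigenvalue, divided by the square root of the degree, has the law of
\[ W_C=\frac{|C|^{1/2}\chi^{\lambda}(C)}{\dim(\lambda)}. \]
Here $\lambda$ is a partition of $n$ drawn from Plancherel measure, that is, with probability $\dim(\lambda)^2/n!$. The variable $W_C$ always has mean $0$ and variance $1$. The basic example is the class of $k$-cycles, for which we write $W_k$.

Kerov \cite{K1} showed that $W_2,W_3,\dots$ converge to independent standard normal variables. Full proofs by the method of moments were given by Hora \cite{Ho}, Ivanov and Olshanski \cite{IO}, and \'Sniady \cite{Sn}. The first two of these papers also treat any fixed cycle type, for which the limit is a product of Hermite polynomials in normal variables. Fulman obtained error terms for $k=2$ by Stein's method \cite{F1} and by martingales \cite{F2}, and then for every fixed $k$ by Stein's method \cite{F3}. Later work includes a sharper error term for $k=2$ \cite{SS} and an extension to Jack measures \cite{DF}.

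All of these limit theorems keep the cycle lengths fixed. Some restriction is needed, since a typical $\lambda$ has no hook longer than $(4+o(1))\sqrt n$, so that its character vanishes on longer cycles. Characters on long cycles have been estimated in order to bound mixing times, for instance by Hough \cite{Hou}, but such bounds do not give the distribution of $W_k$. We know of no earlier result which locates the point where Kerov's theorem fails, or which describes the failure.

This paper answers both questions. Let $\Phi$ be the standard normal distribution function, and define $\sigma_{n,k}>0$ by
\[ \sigma_{n,k}^2=\Phi\left(\frac{\log(n/k^3)}{\sqrt{\frac23\log n}}\right). \]
Theorem \ref{main} states that {\it the distance between the law of $W_k$ and $N(0,\sigma_{n,k}^2)$ tends to $0$, uniformly in $2\le k\le n$}, and that different cycle lengths give asymptotically independent variables. Thus if $k=n^{1/3}e^{s\sqrt{\log n}}$, then
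\[ W_k\Longrightarrow \begin{cases} N(0,1) & \mbox{if } s\to-\infty,\\ N\big(0,\Phi(-s\sqrt{27/2})\big) & \mbox{if $s$ is fixed},\\ 0 & \mbox{if } s\to+\infty.\end{cases} \]
Theorem \ref{classes} treats a class with $m_k$ cycles of length $k$, assuming only that $\sum_{k\ge2}m_k$ is bounded. The law of $W_C$ is then asymptotic to that of
\begin{equation}\label{herm}
\prod_{k\ge2}\frac{\sigma_{n,k}^{m_k}\,He_{m_k}(\xi_k)}{\sqrt{m_k!}},
\end{equation}
where the $\xi_k$ are independent standard normal variables and $He_m$ is the monic Hermite polynomial. Distances between laws are always L\'evy--Prokhorov distances.

Section \ref{prelim} collects background. Along Kerov's growth process the character on a $k$-cycle is a martingale. By a formula of Frobenius it is also a contour integral of a random rational function $R_k$.

Section \ref{field} shows that away from the real axis, $\log R_k$ behaves like a logarithmically correlated Gaussian field, even at the level of exponential moments. The argument follows the characteristics of the Burgers equation, which Kerov \cite{K2} connected with the growth process. This technique is borrowed from work on Dyson Brownian motion, in particular \cite{HL}.

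Section \ref{clt} proves the central limit theorem, including the critical window. The exponent $1/3$ arises as follows. The quadratic variation of the martingale is essentially an average of $|R_k|^2$ over $k$ points at height $\sqrt n/k$. For $k>n^{1/4}$, the mean of $|R_k|^2$ comes from an event of probability roughly $n/k^4$. The average sees this event only if $k\cdot n/k^4$ is large. The same loss of variance, with the factor $1/2$ at the critical point, is known for sums of independent exponentials in the random energy model \cite{BKL}, \cite{KK}, and our truncation is modeled on the one used there. Conditional variances given by multiplicative chaos also appear in \cite{Ha} and \cite{NPS}.

Section \ref{long} treats long cycles by a different method. It shows that weighting Plancherel measure by $W_k^2$ has, on large scales, the effect of moving one particle a distance $k$, and that such a move can be detected. Section \ref{several} passes from one cycle to several.

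In the critical window and above it, $W_k^2$ is not uniformly integrable, so all absolute moments of order greater than $2$ diverge. These regimes are therefore out of reach of the method of moments. Two limitations of the present work should also be stated. It gives no error terms, and it does not cover classes whose number of nontrivial cycles tends to infinity. We conjecture that $W_C\to0$ in probability for all such classes, which would mean that \eqref{herm} holds without any restriction.

\section{Preliminaries}\label{prelim}

Subsection \ref{rep} introduces the growth process and Frobenius' formula. Subsection \ref{mart} lists the martingale tools, and Subsection \ref{wedge} computes some second moments. We write $a\lesssim b$ for $a=O(b)$, and $n^{\downarrow s}=n(n-1)\cdots(n-s+1)$.

\subsection{Background from representation theory}\label{rep}

The facts recalled here can be found in \cite{IO}, \cite{K2}, and Section I.7 of \cite{Mac}. Let $\lambda+c$ be the diagram obtained from $\lambda$ by adding a box of content $c$, and let
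\[ p_\lambda(c)=\frac{\dim(\lambda+c)}{(|\lambda|+1)\dim(\lambda)},\qquad \Delta_cF(\lambda)=F(\lambda+c)-F(\lambda). \]
The growth process $\lambda(t)$ starts from the empty diagram and jumps from $\lambda$ to $\lambda+c$ at rate $p_\lambda(c)$. Its size is a Poisson process of rate $1$, independent of the sequence of diagrams visited, and the $m$th diagram is Plancherel distributed. For each $\epsilon>0$, with probability tending to $1$,
\begin{equation}\label{edge}
\lambda_1,\lambda_1'\le(2+\epsilon)\sqrt n .
\end{equation}
This holds both for Plancherel measure of $S_n$ and for $\lambda(n)$ \cite{VK}.

The Cauchy transform of $p_\lambda$ is
\begin{equation}\label{G}
G(z)=\sum_c\frac{p_\lambda(c)}{z-c}=\frac1z\prod_{\square\in\lambda}\big(1-(z-c(\square))^{-2}\big)^{-1}.
\end{equation}
Put $\omega(y)=\log\frac{y+1/2}{y-1/2}$ and $X(z)=\sum_{\square\in\lambda}\omega(z-c(\square))$. Then $e^{X(z)}=\prod_i\frac{z+b_i}{z-a_i}$, where $a_i,b_i$ are the modified Frobenius coordinates. The $a_i$ and $-b_i$ are distinct half-integers, so $X'''(z)=O(|\Im z|^{-2})$ for $|\Im z|\ge1$. Also $X(z+\frac12)-X(z-\frac12)=-\log(zG(z))$. Hence
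\begin{equation}\label{Xprime}
X'(z)=-\log(zG(z))+O(|\Im z|^{-2}).
\end{equation}

For $\mathbf k=(k_1,\dots,k_q)$ with all $k_i\ge2$ and with sum $s$, let
\[ \Ch_{\mathbf k}(\lambda)=|\lambda|^{\downarrow s}\,\chi^\lambda(\mathbf k,1^{|\lambda|-s})/\dim(\lambda), \]
which is taken to be $0$ if $|\lambda|<s$. Define
\[ R_k(z)=\prod_{j=1}^k\frac1{G(z-j+\frac12)}=(z-\tfrac12)^{\downarrow k}\,e^{X(z)-X(z-k)}. \]
View $\lambda$ as a configuration of particles at the points $\lambda_i-i+\frac12$. The poles of $R_k$ are simple, and lie at the particles $x$ for which $x-k$ is vacant. Moving such a particle to $x-k$ removes a rim hook and leaves a diagram $\lambda^-$. The residue at $x$ is $-k|\lambda|^{\downarrow k}\dim(\lambda^-)/\dim(\lambda)$, multiplied by the sign in the Murnaghan--Nakayama rule. This gives Frobenius' formula
\[ \Ch_k=-\frac1{2\pi ik}\oint R_k(z)\,dz. \]
From the product formula for $e^X$, moving a particle from $x$ to $x-k$ multiplies $R_j(z)$ by
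\begin{equation}\label{move}
\frac{(z-x)(z-x+k-j)}{(z-x-j)(z-x+k)}=1+\frac{jk}{(z-x-j)(z-x+k)}.
\end{equation}
Adding a box is the reverse of such a move of length $1$. Therefore
\begin{equation}\label{jump}
\Delta_cR_k(z)=-kR_k(z)\kappa_k(z-c),\qquad \kappa_k(y)=\frac1{(y-\frac12)(y-k+\frac12)}.
\end{equation}

Lemma \ref{depoisson} lets us work with $\lambda(n)$ in place of a diagram of size exactly $n$.

\begin{lemma}\label{depoisson}
Let $C$ have nontrivial cycle lengths $\mathbf k$, and write $|C|=n^{\downarrow s}/z_{\mathbf k}$. Then $\Ch_{\mathbf k}(\lambda(t))$ is a martingale with second moment $z_{\mathbf k}t^s$. Put $\widetilde W_C=\Ch_{\mathbf k}(\lambda(n))/\sqrt{z_{\mathbf k}n^s}$.
\begin{enumerate}
\item If $s=o(\sqrt n)$, there is a coupling with $\ee(W_C-\widetilde W_C)^2\to0$.
\item If $s=O(\sqrt n)$, then $\ee|W_C|\lesssim\ee|\widetilde W_C|$.
\end{enumerate}
\end{lemma}

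\begin{proof}
Let $M_m$ be the value of $\Ch_{\mathbf k}$ at the $m$th diagram. The branching rule and the formula for an induced character show that $M_m$ is a martingale. Orthogonality of characters gives $\ee M_m^2=z_{\mathbf k}m^{\downarrow s}$, and the first claim follows.

Let $N=|\lambda(n)|$. Then $\ee(M_N-M_n)^2=z_{\mathbf k}\ee|N^{\downarrow s}-n^{\downarrow s}|$. If $s=o(\sqrt n)$, the nonnegative variable $N^{\downarrow s}/n^s$ has mean $1$ and tends to $1$ in probability, hence in $L^1$. This proves part 1. For part 2, note that $\ee|M_N|\ge\pp(N\ge n)\ee|M_n|$ and that $n^s/n^{\downarrow s}$ is bounded.
\end{proof}

\subsection{Background on martingales}\label{mart}

Our martingales are compensated sums over the jumps of $\lambda(t)$. If $M$ jumps by $j(s,c)$ when a box of content $c$ is added at time $s$, then $\langle M\rangle_t=\int_0^t\sum_cp(c)j^2\,ds$, where $p=p_{\lambda(s)}$. The covariation $\langle M,M'\rangle$ is the associated bilinear form. Three standard facts are used.

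First, if $j$ is bounded and possibly complex, then $e^{M_t-\Gamma_t}$ is a martingale, where
\begin{equation}\label{expmart}
\Gamma_t=\int_0^t\sum_cp(c)(e^j-1-j)\,ds.
\end{equation}
Second, if $M$ is real, $|j|\le b$ and $\langle M\rangle\le v$, then Freedman's inequality gives $\pp(\sup|M|\ge x)\le2\exp(-x^2/(2v+2bx))$ (\cite{SW}, Appendix B). The third is the central limit theorem.

\begin{theorem}\label{mclt} (\cite{JS}, Chapter VIII)
Consider a sequence of such martingales, real and square integrable, started at $0$ and run up to deterministic times. Suppose that at the final time $\langle M\rangle\to\sigma^2$ in probability, where $\sigma\ge0$ is a constant. Suppose also that $\int\sum_cp(c)j^21_{|j|>\epsilon}\,ds\to0$ in probability for each $\epsilon>0$. Then the final values converge in distribution to $N(0,\sigma^2)$.
\end{theorem}

\subsection{Moving particles}\label{wedge}

Fix $t$, let $\theta=\sqrt t$, and let $\Psi(\lambda)=\pp(\lambda(t)=\lambda)^{1/2}$. As in \cite{O}, we identify square summable functions of $\lambda$ with the charge zero part of the infinite wedge space of $\ell^2(\zz+\frac12)$. Let $n_x$ be the indicator that $x$ is occupied. Let $a_x=a_x^{(k)}$ be the operator which moves a particle from $x-k$ to $x$, with the usual sign. Then
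\begin{equation}\label{comm}
a_y^*a_x-a_xa_y^*=\delta_{x,y}(n_{x-k}-n_x).
\end{equation}
By Subsection \ref{rep}, $a_x\Psi=r_x\Psi$, where $r_x=r_x^{(k)}(\lambda)=-\mathrm{Res}_xR_k/(k\theta^k)$. For a real polynomial $f$, put $A_k[f]=\sum_xf(x/\theta)a_x$ and
\[ w_k[f]=\frac1{\sqrt k}\sum_xf(x/\theta)r_x=-\frac1{2\pi ik^{3/2}\theta^k}\oint f(z/\theta)R_k(z)\,dz. \]
Thus $A_k[f]\Psi=\sqrt k\,w_k[f]\Psi$. The variable $w_k=w_k[1]$ equals $\widetilde W_k$ when $t=n$.

For $j\in\zz+\frac12$ let $e_j(x)=J_{x-j}(2\theta)$, where $J$ is the Bessel function. These vectors form an orthonormal basis, and by \cite{O},
\[ \Psi=e^{\theta(A_1[1]-A_1[1]^*)}\,\emptyset=e_{-1/2}\wedge e_{-3/2}\wedge\cdots. \]
The unit shift sends $e_j$ to $e_{j+1}$, and the operator $\mathsf x$ of multiplication by $x$ satisfies
\begin{equation}\label{three}
\mathsf xe_j=je_j+\theta(e_{j-1}+e_{j+1}).
\end{equation}
Suppose that $m$ is chosen with probability $J_m(2\theta)^2$. By \eqref{three}, $m/\theta$ converges with all moments to the arcsine law on $[-2,2]$ as $\theta\to\infty$. Let $\nu_k$ be the law of $m+j$, where $j$ is independent of $m$ and uniform on $\{\frac12,\dots,k-\frac12\}$.

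The bound $|J_m(2\theta)|\le(e\theta/|m|)^{|m|}$ gives exponential decay for $|m|\ge3\theta$. A polynomial of degree $o(\theta)$ which is $O(1)$ on $[-a\theta,a\theta]$ is at most $e^{o(|x|)}$ outside this interval. So in the sums below, the values of such a polynomial outside the interval are negligible, provided that the interval contains every point within $3\theta$ of the relevant indices $j$. We call this the tail bound.

\begin{lemma}\label{second}
Let $f$ have degree $d\le k-2$.
\begin{enumerate}
\item $A_k[f]^*\Psi=0$.
\item $\ee w_k[f]^2\le\frac1k\sum_{-d<j<k}\|f(\mathsf x/\theta)e_j\|^2$.
\item $t\,\ee\sum_cp(c)(\Delta_cw_k[f])^2\le2k\,\ee w_k[f]^2$.
\item $\ee(n_{x-k}-n_x)=k\nu_k(x)$. The variance of $\sum_xf(x/\theta)(n_x-1_{x<0})$ is at most $\sum_{-d<j<0}\|f(\mathsf x/\theta)e_j\|^2$.
\item Let $f$ be fixed, with $f(2\cos\phi)=\sum_mf_me^{im\phi}$. If $k\to\infty$ and $k=o(\theta)$, then $w_k[f]-\sum_mf_mw_{k+m}\to0$ in $L^2$.
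\end{enumerate}
\end{lemma}

\begin{proof}
On wedge products of the $e_j$, the operator $A_k[f]$ acts as the derivation induced by $e_j\mapsto f(\mathsf x/\theta)e_{j+k}$, with no added scalar. Indeed, the change of basis is a sum of iterated commutators with $A_1[1]$ and its adjoint. Each commutator lowers the degree of the polynomial and changes the length of the move by one. The length therefore never reaches $0$, which is the only way that a scalar can arise.

By \eqref{three}, this derivation raises indices by amounts between $k-d$ and $k+d$. Its adjoint lowers indices, which gives part 1. Moreover
\begin{equation}\label{pairs}
A_k[f]\Psi=\sum_{j<0<i}\langle e_i,f(\mathsf x/\theta)e_{j+k}\rangle\,\Psi_{j\to i},
\end{equation}
where the orthonormal vectors $\Psi_{j\to i}$ are obtained from $\Psi$ by replacing $e_j$ with $e_i$. This gives part 2. In part 5 there are $O(k)$ nonzero coefficients in \eqref{pairs}, and they equal $f_{i-j-k}+O(k/\theta)$, so that part follows too.

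For part 3, consider the operator $H=|\lambda|-\theta(A_1[1]+A_1[1]^*)+t$. The branching rule gives $H\Psi=0$, and \eqref{three} gives $H\Psi_{j\to i}=(i-j)\Psi_{j\to i}$. Since $\Psi(\lambda+c)=\theta p_\lambda(c)\Psi(\lambda)$, one has
\[ \langle F\Psi,HF\Psi\rangle=t\,\ee\sum_cp(c)(\Delta_cF)^2. \]
Take $F=w_k[f]$, and note that $i-j\le2k$ in \eqref{pairs}.

Finally, $\ee n_x=\sum_{j<0}e_j(x)^2$, and the variance in part 4 is equal to $\sum_{j<0<i}\langle e_i,f(\mathsf x/\theta)e_j\rangle^2$.
\end{proof}

\section{A Gaussian Field}\label{field}

This section approximates $X(z)-X(z-k)$ by a Gaussian field. Subsection \ref{local} proves a local semicircle law for $p_{\lambda(t)}$, and Subsection \ref{expmom} uses it to compute exponential moments.

From now on $L=\log n$, and $c_0$ is a positive constant which may decrease from line to line. We write $G_t,X_t$ for the functions attached to $\lambda(t)$.

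\subsection{A local semicircle law}\label{local}

For nonreal $z$, let $u_t(z)$ be the root of $u+t/u=z$ with $|u|^2>t$. Fix a small $\gamma>0$, and for $0\le t\le n$ put
\[ \dd_t=\{z:\ |\Im z|\ge\gamma n^{1/10},\ |\Im u_t(z)|\ge\gamma\sqrt n,\ |u_t(z)|\le\sqrt n/\gamma\}. \]
If $z\in\dd_t$ and $u=u_t(z)$, the characteristic $z_s=u+s/u$ lies in $\dd_s$ for all $s\le t$. Its height $\eta_s=|\Im z_s|$ decreases at the constant speed $|\Im(1/u)|\asymp n^{-1/2}$.

\begin{lemma}\label{law}
For large $n$, outside an event of probability at most $e^{-L^4}$,
\[ |u_t(z)G_t(z)-1|\le L^5/|\Im z|\qquad\mbox{for all }t\le n,\ z\in\dd_t. \]
\end{lemma}

\begin{proof}
Fix $u$ and put $g_s=\log(uG_s(z_s))$, so that $g_0=0$. Stop when $|g_s|$ first exceeds $L^5/(2\eta_s)$, or when $z_s$ leaves $\dd_s$. Before this time,
\begin{equation}\label{ward}
\sum_c\frac{p(c)}{|z_s-c|^2}\,ds=\frac{|\Im G_s(z_s)|}{\eta_s}\,ds\le\Big(1+\frac1L\Big)\frac{|d\eta_s|}{\eta_s}.
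\end{equation}
By \eqref{G}, $g$ jumps by $(z_s-c)^{-2}+O(|z_s-c|^{-4})$. Between jumps its derivative is $G_s'(z_s)e^{-g_s}$. Hence
\[ dg_s=G_s'(z_s)(e^{-g_s}-1)\,ds+O(\eta_s^{-3})|d\eta_s|+dM_s \]
for a martingale $M$. Up to the time when $\eta_s=\eta$, the jumps of $M$ and the quadratic variations of its real and imaginary parts are $O(\eta^{-2})$. Apply Freedman's inequality for each dyadic $\eta$. Outside an event of probability $e^{-c_0L^6}$, this gives $|M_s|\le L^3/\eta_s$ for all $s$. Since \eqref{ward} also bounds $|G_s'(z_s)|\,ds$, it follows that
\[ |g_t|\le\frac{2L^3}{\eta_t}+\Big(1+\frac3L\Big)\int_0^t|g_s|\frac{|d\eta_s|}{\eta_s}. \]
Gronwall's inequality and the bound $(\eta_s/\eta_t)^{3/L}=O(1)$ give $|g_t|\lesssim L^4/\eta_t$. So the first stopping condition never occurs. To finish, take a union bound over a grid of $u$ with mesh $n^{-10}$, and use $|G'(z)|\le|\Im z|^{-2}$.
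\end{proof}

Let $\Omega$ be the event on which the bound of Lemma \ref{law} holds. We always define it with a smaller $\gamma$ than the one in use, so that Cauchy's estimates can be applied to the bound.

\subsection{Exponential moments}\label{expmom}

Put $S_t(z)=z\log(u_t(z)/z)+2t/u_t(z)$, so that $S_t'(z)=\log(u_t(z)/z)$. Define
\[ Y_t=X_t-S_t,\qquad Z_k(z)=Y_t(z)-Y_t(z-k),\qquad V_k(z)=2\Re Z_k(z). \]
Let $M_s(u)$ be the martingale with jumps $\omega(u+s/u-c)$.

\begin{lemma}\label{approx}
On $\Omega$, the following hold for $n/2\le t\le n$ and $z,\zeta\in\dd_t$ with $\Im z>0$.
\begin{enumerate}
\item $Y_t(z)=M_t(u_t(z))+O(n^{-c_0})$, and $Y_t'(z)=O(L^5/\Im z)$.
\item There is a deterministic analytic function $h_t$, with $\partial_z\partial_\zeta h_t=O(1/n)$, such that
\[ \langle M(u_t(z)),M(u_t(\zeta))\rangle_t=-1_{\Im\zeta<0}\log(z-\zeta)+h_t(z,\zeta)+O(n^{-c_0}). \]
\end{enumerate}
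\end{lemma}

\begin{proof}
Let $u=u_t(z)$, and let $g_s$ be as in the last proof. By \eqref{Xprime} and \eqref{ward}, the drift of $X_s(z_s)$ is
\[ \frac{X_s'(z_s)}u+\sum_cp(c)\omega(z_s-c)=\frac{\log(u/z_s)-g_s+e^{g_s}+O(\eta_s^{-2})}u. \]
The derivative of $S_s(z_s)$ is $(\log(u/z_s)+1)/u$. The terms linear in $g_s$ cancel, so the difference is $O(L^{10}\eta_s^{-2}n^{-1/2})$. Its integral is $O(L^{10}/\eta_t)$. This proves the first claim, and the bound on $Y_t'$ follows from \eqref{Xprime}.

For part 2, let $\tilde u=u_t(\zeta)$, and let $\eta_s$ now be the smaller of the two heights. The derivative of the covariation is
\[ \frac{G_s(\zeta_s)-G_s(z_s)}{z_s-\zeta_s}+O(\eta_s^{-3}n^{-1/2})=\frac1{u\tilde u-s}+O(L^5\eta_s^{-2}n^{-1/2}), \]
where Cauchy's estimate is used if $|z_s-\zeta_s|<\eta_s/4$. The integral is $-\log(1-t/(u\tilde u))+O(n^{-c_0})$.

Note that $u_t'$ is bounded on $\dd_t$. If $\Im\zeta>0$, then $|u\tilde u-t|\gtrsim n$, and we take $h_t=-\log(1-t/(u\tilde u))$. If $\Im\zeta<0$, then $1-t/(u\tilde u)=(z-\zeta)/(u-\tilde u)$ and $|u-\tilde u|\gtrsim\sqrt n$, and we take $h_t=\log(u-\tilde u)$.
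\end{proof}

For $\Im z>0$ let $\widehat Z_k(z)=\int_0^\infty e^{isz}(1-e^{-iks})s^{-1/2}d\beta_s$, where $\beta$ is a complex Brownian motion with $\ee|\beta_1|^2=1$. Then $\ee\widehat Z_k(z)\widehat Z_l(z')=0$, and
\begin{equation}\label{cov}
\ee\widehat Z_k(z)\overline{\widehat Z_l(z')}=\log\frac{(y-k)(y+l)}{yy'},\qquad y=z-\overline{z'},\quad y'=y-k+l.
\end{equation}
A hat on any expression means that $Z$ is replaced by $\widehat Z$. At height $\eta$ the variance of $\widehat V_k$ is
\[ v_k=2\log(1+k^2/(4\eta^2)). \]

\begin{lemma}\label{compare}
Let $n/2\le t\le n$, and consider variables $Z_k(z)$ with $\Im z>0$ and $[z-k,z]\subset\dd_t$.
\begin{enumerate}
\item For bounded real $a$, $\ee[e^{aV_k(z)}1_\Omega]\lesssim e^{a^2v_k/2}$.
\item Take boundedly many such variables, each with $k\le n^{2/5}$. Let $N$ be a linear combination of them and their conjugates, with bounded coefficients. Let $F$ be the product of $e^N$ and boundedly many factors $\Phi(T-V_k(z))$ formed from these variables, with $T=O(L)$. Then
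\[ \ee[F1_\Omega]=\ee\widehat F+O(n^{-c_0})\,\ee|e^{\widehat N}|. \]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{approx}, on $\Omega$ a combination $N$ is within $O(n^{-c_0})$ of the value $N_t$ of the corresponding combination of the martingales $M(u)$. This remains true for coefficients of size $O(L)$. By \eqref{ward}, the compensator \eqref{expmart} is $\Gamma_t=\frac12\langle N\rangle_t+O(n^{-c_0})$. In part 1, Lemma \ref{approx} gives $\Gamma_t=a^2v_k/2+O(1)$ on $\Omega$, and the claim follows from $\ee e^{N_t-\Gamma_t}=1$.

For part 2, first take $F=e^N$, but allow coefficients of size $O(L)$. Stop the martingale when the bound of Lemma \ref{law} first fails, and let $\mathcal E$ be the stopped value of $e^{N_t-\Gamma_t}$. The stopped compensators of $N$ and of $2\Re N$ are $O(L^3)$. Hence $\ee|\mathcal E|^2\le e^{O(L^3)}$, and Cauchy--Schwarz gives $\ee[\mathcal E1_\Omega]=1+O(1/n)$. On $\Omega$ one has $\Gamma_t=\frac12\ee\widehat N^2+O(n^{-c_0})$, since $h_t$ contributes $O(L^2n^{4/5}/n)$. Therefore
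\[ \ee[e^N1_\Omega]=(1+O(1/n))\,\ee e^{\widehat N}+O(n^{-c_0})\,\ee[|e^N|1_\Omega]. \]
Applying this to $\Re N$ shows that $\ee[|e^N|1_\Omega]\le2\ee|e^{\widehat N}|$. This settles the case $F=e^N$.

In general, insert for each factor the formula
\[ \Phi(T-V)=\frac1{2\pi i}\int_{\Re a=1/L}e^{a(T-V)+a^2/2}\,\frac{da}a. \]
Since $T$ and all covariances are $O(L)$, the real part of $a$ changes absolute moments by a bounded factor. The range $|\Im a|>L$ is negligible. Integrating the error over the remaining range costs only a power of $\log L$.
\end{proof}

\section{The Central Limit Theorem and the Critical Window}\label{clt}

This section proves the following result.

\begin{theorem}\label{short}
Fix $q$, and let $k_1,\dots,k_q\ge2$ be distinct integers, depending on $n$, of size $O(n^{7/20})$. Then the distance between the laws of $(\widetilde W_{k_i})_{i\le q}$ and $(\sigma_{n,k_i}\xi_{k_i})_{i\le q}$ tends to $0$.
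\end{theorem}

Subsection \ref{incr} writes the quadratic variation as a quadratic form in $e^{Z_k}$. Subsection \ref{lln} proves a law of large numbers for this form, and Subsection \ref{finish} applies Theorem \ref{mclt}.

\subsection{The increments of the martingale}\label{incr}

In this subsection and the next, $K\to\infty$ with $K=O(n^{7/20})$, and $K\le k,l=O(K)$. Fix $B>0$ and a small $\delta>0$. All estimates are uniform for $t$ in the window $[n-Bn/K,n]$. Constants may depend on $B$ and $\delta$, except in the terms $O(\delta^{1/2})$ and $O(\delta^{1/4})$. Put
\[ \theta=\sqrt t,\qquad\eta=\sqrt n/K,\qquad b=1+K/\eta,\qquad I=[-(2-\delta)\theta,(2-\delta)\theta]. \]
For $x,x'\in I$ write $z=x+i\eta$ and $z'=x'+i\eta$, and define $y,y'$ as in \eqref{cov}. Note that $e^{v_k/4}\asymp b$.

Let $\phi(z)=\arccos(z/2\theta)$, so that $u_t(z)=\theta e^{i\phi(z)}$. Let $\rho=\sin\phi/(\pi\theta)$ be the semicircle density. Applying the midpoint rule to $\log(z-\frac12)^{\downarrow k}$ gives
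\[ R_k(z)=\theta^kE_k(z)e^{Z_k(z)},\qquad E_k(z)=(1+O(1/\eta))\exp\Big(i\int_{z-k}^z\phi\Big). \]
The function $E_k$ is deterministic and bounded for $x\in I$.

By \eqref{jump}, the normalized increments are
\[ D_k[f](c):=\frac\theta{\sqrt k}\Delta_cw_k[f]=\frac1{2\pi ik\theta^{k-1}}\oint f(z/\theta)R_k(z)\kappa_k(z-c)\,dz. \]
Write $D_k=D_k[1]$, and let $(\cdot,\cdot)_p$ and $\|\cdot\|_p$ refer to $L^2(p_{\lambda(t)})$. Lemma \ref{depoisson} gives $\ee\|D_k\|_p^2=1$.

To remove the edges of the diagram, take $m=\lfloor K/4\rfloor$ and
\[ f(x)=\int_{-2+2\delta}^{2-2\delta}\Big(1-\frac{(x-s)^2}{36}\Big)^mds\ \Big/\int_{-6}^6\Big(1-\frac{s^2}{36}\Big)^mds. \]
On $[-4,4]$ one has $0\le f\le1$, and $f$ converges almost everywhere to the indicator of $|x|<2-2\delta$. Also $f(z/\theta)=f(x/\theta)+O(K^{-1/2})$ for $x\in I$. For a function $U$ on $I$ define
\[ \TT_kU(c)=-\frac\theta{\pi k}\Im\int_If(z/\theta)E_k(z)U(x)\kappa_k(z-c)\,dx,\qquad\|U\|^2=\frac1{\theta b^2}\int_I|U|^2dx. \]

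\begin{lemma}\label{localize}
One has $\ee\|D_k-D_k[f]\|_p^2\le O(\delta^{1/2})+o(1)$. On an event of probability tending to $1$, $D_k[f](c)=\TT_ke^{Z_k}(c)+o(1)$, uniformly in $t$ and in $c$ with $p(c)>0$.
\end{lemma}

\begin{proof}
The first claim follows from parts 2 and 3 of Lemma \ref{second} applied to $1-f$, together with the arcsine law and the tail bound.

For the second, fix $\epsilon>0$, small in terms of $\delta$. Work on $\Omega$, and assume that \eqref{edge} holds for $\lambda(n)$ with $\epsilon/3$ in place of $\epsilon$. Use a contour which is symmetric about both axes. In the first quadrant it runs along height $\eta$ to abscissa $(2-\delta)\theta$, rises to height $\epsilon\theta$, continues to abscissa $(2+\epsilon)\theta$, and descends to the real axis. The two segments $I\pm i\eta$ contribute exactly $\TT_ke^{Z_k}(c)$.

On the rest of the contour, $|\kappa_k(z-c)|\lesssim\eta^{-2}$ and $|f(z/\theta)|\lesssim\sqrt K(1-\delta^2/72)^m$. At the points $z-j+\frac12$ one has $|1/G|\le\theta(1+O(\sqrt\epsilon))$, with an absolute constant. In $\dd_t$ this follows from Lemma \ref{law}. If $\gamma$ is small, it extends to the points near $\pm(2+\epsilon)\theta$, because $|G'|\lesssim(\epsilon\theta)^{-2}$ there. So $|R_k|\le\theta^ke^{O(\sqrt\epsilon)k}$, and for small $\epsilon$ the rest of the contour contributes $O(K^{3/2}e^{-c_0K})$.
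\end{proof}

The next lemma replaces $p$ by the semicircle law. Define
\[ \Lambda(y)=-\frac{y+y'}{yy'(y-k+1)(y+l-1)}, \]
\[ \Theta(x,x')=\frac{i\theta^2\rho(x)}{\pi kl}\,\Lambda(y)\,f(z/\theta)E_k(z)\,\overline{f(z'/\theta)E_l(z')}. \]

\begin{lemma}\label{form}
On $\Omega$, for all functions $U,U'$ on $I$,
\[ (\TT_kU,\TT_lU')_p=\Re\iint U(x)\overline{U'(x')}\,\Theta(x,x')\,dx\,dx'+o(1)\|U\|\|U'\|, \]
and $\|\TT_kU\|_p\lesssim\|U\|$. Moreover $\int|\Lambda(y)|\,d\Re y\lesssim(\eta+K)^{-2}\log K$.
\end{lemma}

\begin{proof}
Let $\nabla_kF(z)=(F(z-k+\frac12)-F(z-\frac12))/(k-1)$. Below, $\nabla_k$ acts on $z$ and $\nabla_l$ acts on $\zeta$. Partial fractions give
\begin{equation}\label{kernel}
\sum_cp(c)\kappa_k(z-c)\kappa_l(\zeta-c)=\nabla_k\nabla_l\frac{G(\zeta)-G(z)}{z-\zeta},\qquad\Lambda(z-\zeta)=\nabla_k\nabla_l\frac1{z-\zeta}.
\end{equation}
At height $\eta$ one has $\int|\kappa_k|\lesssim(\eta+K)^{-1}\log K$. This gives the bound on $\int|\Lambda|$ when $K\ge\eta$. When $K<\eta$ the bound follows from $|\Lambda(y)|\lesssim|y|^{-3}$.

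Expand the inner product using $\Im a\,\Im a'=\frac12\Re(a\overline{a'}-aa')$. We must show that the first kernel in \eqref{kernel} can be replaced by $2\pi i\rho(x)\Lambda(y)$ when $\zeta=\overline{z'}$, and by $0$ when $\zeta=z'$. By Schur's test it is enough that the error have integral $o(\theta^{-1}(\eta+K)^{-2})$ in each variable separately. There are three errors.

First replace $G$ by $1/u_t$. This changes the divided difference by $O(L^5/(\theta\eta(\eta+|z-\zeta|)))$. Each $\nabla$ gains a factor $(\eta+K)^{-1}$, trivially if $K\ge\eta$ and by Cauchy's estimate otherwise. The relative error is $O(L^6/\eta)$.

Next, $1/u_t$ equals $G^\pm=e^{\mp i\phi}/\theta$ in the upper and lower half planes. Both functions are analytic within a distance of order $\theta$ from $I$, and $G^--G^+=2\pi i\rho$. So the divided difference is a divided difference of one of $G^\pm$, plus $2\pi i\rho(z)/(z-\zeta)$ if $\zeta=\overline{z'}$. The first part contributes $O(\theta^{-4})$ to the kernel, a relative error of $O((\eta+K)^2/\theta^2)$.

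Finally replace $\rho(z)$ by the constant $\rho(x)$. Since $\rho'=O(\theta^{-2})$, the product rule for $\nabla_k$ shows that the relative error is $O((\eta+K)\theta^{-1}\log K)$. All three errors tend to $0$.

It remains to bound $\TT_k$. Since $1/y=-i\int_0^\infty e^{isy}ds$, convolution with $\Lambda(\cdot+2i\eta)$ has a Fourier multiplier of size at most a constant times
\[ \sup_{s>0}\,e^{-2\eta s}\min(s,1/K)^2\lesssim(\eta+K)^{-2}. \]
The other factors in $\Theta$ are functions of $x$ or of $x'$ alone, and their product is $O(\theta/K^2)$. Since $\theta K^{-2}(\eta+K)^{-2}\asymp(\theta b^2)^{-1}$, the bound follows.
\end{proof}

\subsection{A law of large numbers}\label{lln}

The largest values of $V_k$ must now be removed. Put
\[ h=(\log K)^{1/4},\qquad T_k=\tfrac12v_k+\log k-h,\qquad U_k(x)=e^{Z_k(z)}\Phi(T_k-V_k(z)). \]
Two cases will recur.
\begin{itemize}
\item[(a)] If $K\le n^{3/10}$, then $v_k/2\le\frac23\log k+O(1)$. Hence $(T_k-v_k)/\sqrt{1+v_k}\to\infty$. Also $\sigma_{n,k}\to1$.
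\item[(b)] If $K>n^{3/10}$, then $v_k=4\log(k^2/\sqrt n)+O(1)\asymp L$, and $T_k-v_k=\log(n/k^3)+o(\sqrt L)$. When $\log(n/k^3)=O(\sqrt L)$ one has $v_k\sim\frac23L$. Hence, throughout this case, $\Phi((T_k-v_k)/\sqrt{v_k})=\sigma_{n,k}^2+o(1)$.
\end{itemize}

\begin{lemma}\label{trunc}
One has $\ee[\|e^{Z_k}\|^21_\Omega]=O(1)$. There is an event $\Omega'\subset\Omega$, which does not depend on $t$ and has probability tending to $1$, such that $\ee[\|e^{Z_k}-U_k\|^21_{\Omega'}]\to0$.
\end{lemma}

\begin{proof}
The first claim is part 1 of Lemma \ref{compare}. Put $T^+=\frac12v_k+\log k+L^{1/4}$. Let $\Omega'$ be the part of $\Omega$ on which $V_k(z)\le T^+$ for all $x\in I$ and all $t$ in the window.

As $t$ runs over the window and $x$ over an interval of length $\eta$, each of $u_t(z)$ and $u_t(z-k)$ stays in a disc of radius $O(\eta)$. So there is a set of $O(KL^{20})$ pairs $(u,\tilde u)$ which approximates all pairs $(u_t(z),u_t(z-k))$ to within $\eta/L^5$. Let $N=2\Re(M(u)-M(\tilde u))$ for the approximating pair. On $\Omega$, Lemma \ref{approx} gives $N_t=V_k(z)+O(1)$ and $\Gamma_t=v_k/2+O(1)$. Thus on $\Omega\setminus\Omega'$, one of $O(KL^{20})$ positive martingales of mean $1$ reaches a constant multiple of $Ke^{L^{1/4}}$. By Doob's inequality this has probability $O(L^{20}e^{-L^{1/4}})=o(1)$.

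On $\Omega'$ one has $|e^{Z_k}-U_k|^2\le2e^{V_k}(1-\Phi(T_k-V_k))\Phi(T^+-V_k)$. By Lemma \ref{compare} and a Gaussian change of measure, the expectation in the lemma is at most a constant times
\[ \ee\big[(1-\Phi(T_k-V))\Phi(T^+-V)\big]+n^{-c_0},\qquad V\sim N(v_k,v_k). \]
In case (a) this tends to $0$ because of the first factor. In case (b) it tends to $0$ because $T^+-T_k=o(\sqrt{v_k})$.
\end{proof}

Let $Q=\iint U_k(x)\overline{U_l(x')}\,\Theta(x,x')\,dx\,dx'$. Lemma \ref{mean} is where $\sigma_{n,k}$ appears.

\begin{lemma}\label{mean}
$\Re\ee\widehat Q=\delta_{k,l}\,\sigma_{n,k}^2+O(\delta^{1/2})+o(1)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the covariance \eqref{cov}. A complex shift of the Gaussian variables gives $\ee\widehat U_k(x)\overline{\widehat U_l(x')}=e^\tau\psi(y)$, where
\[ \psi(y)=\ee\big[\Phi(T_k-\widehat V_k(z)-\tfrac12v_k-\tau)\,\Phi(T_l-\widehat V_l(z')-\tfrac12v_l-\tau)\big]. \]
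The entire function $\Phi$ is bounded on horizontal strips, and $|\Im\tau|\le2\pi$. So $\psi$ is bounded. Also
\[ e^\tau\Lambda(y)=-(1+O(1/\eta))\Big(\frac1{y^2y'}+\frac1{yy'^2}\Big). \]
Hence the integrand of $\ee\widehat Q$ has bounded $L^1$ norm, and the region where $|y|$ and $|y'|$ both exceed $M\eta$ contributes $O(M^{-2})$. We work in the complementary region with $M$ fixed, and let $M\to\infty$ after $n\to\infty$. There the two factors $f$ may be replaced by the indicator of $|x|<(2-2\delta)\theta$. By passing to subsequences, one can assume that $k-l$ is constant or that $|k-l|\to\infty$.

Suppose that $|k-l|\to\infty$. Fix $y$, and regard $\int_{z-k}^z\phi-\int_{\overline{z'}-l}^{\overline{z'}}\phi$ as a function of $x$. Its imaginary part is bounded. Since $y$ or $y'$ is $O(\eta)$, its derivative is $(1+o(1))(k-l)\phi'(x)$ and its second derivative is $O(|k-l|/\theta^2)$. Integration by parts in $x$ shows that the contribution is $O(1/|k-l|)+o(1)$.

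Suppose that $k-l$ is constant. Then $y'\sim y$ and $\tau=v_k/2+O(1)$, and $\widehat V_k(z)-\widehat V_l(z')$ has bounded variance. In both of the cases (a) and (b) it follows that $\psi(y)=\sigma_{n,k}^2+o(1)$. With $\phi=\phi(x)$ and $a=k/(2\theta\sin\phi)$, one has
\[ E_k(z)\overline{E_l(z')}=e^{i(k-l)\phi-iay+o(1)},\qquad\int_{\Im y=2\eta}\frac{-2e^{-iay}}{y^3}\,dy=-2\pi ia^2. \]
Therefore, up to $o(1)$, $\ee\widehat Q$ is equal to
\[ \sigma_{n,k}^2\int_{|x|<(2-2\delta)\theta}\frac{2\theta^2a^2\rho(x)}{k^2}e^{i(k-l)\phi}dx=\frac{\sigma_{n,k}^2}\pi\int_0^\pi1_{|\cos\phi|<1-\delta}\,e^{i(k-l)\phi}d\phi. \]
Taking real parts proves the lemma.
\end{proof}

\begin{lemma}\label{variance}
$\ee[|Q-\ee\widehat Q|1_\Omega]\to0$.
\end{lemma}

\begin{proof}
Put $r=e^{h/2}(\eta+K)$. For $|y|>r$ one has $|\Lambda(y)|\lesssim|y|^{-3}$, so the region $|x-x'|>r$ contributes $O(e^{-h})$ in $L^1$. Fix $y_0=x-x'$ with $|y_0|\le r$, and put $\Pi(x)=b^{-2}U_k(x)\overline{U_l(x-y_0)}$. We claim that for deterministic $g$ with $|g|\le1$,
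\begin{equation}\label{claim}
\ee\left[\Big|\frac1\theta\int g(x)\big(\Pi(x)-\ee\widehat\Pi(x)\big)dx\Big|^21_\Omega\right]\lesssim e^{-h/2}.
\end{equation}
Given this, integrate over $y_0$ using the bound on $\int|\Lambda|$ in Lemma \ref{form}. The result is $O(e^{-h/4}\log K)$, which tends to $0$.

Expand \eqref{claim} as an integral over pairs $x_1,x_2$, and first suppose that $|x_1-x_2|>3r$. By \eqref{cov}, the Gaussian variables in $\widehat\Pi(x_1)$ have covariance $O(e^{-h})$ with those in $\widehat\Pi(x_2)$. The function $\widehat\Pi$ and its first derivatives in these variables are $O(b^{-2}|e^{\widehat Z_k}e^{\widehat Z_l}|)$. The product of two such bounds has expectation $O(1)$, and this stays true when the cross covariances are multiplied by any $s\in[0,1]$. Differentiating in $s$ and using Gaussian integration by parts shows that $\widehat\Pi(x_1)$ and $\widehat\Pi(x_2)$ have covariance $O(e^{-h})$. By Lemma \ref{compare}, these pairs contribute $O(e^{-h}+n^{-c_0})$.

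For the remaining pairs we use the truncation, in the form $|U_k|^2\lesssim e^{(T_k+V_k)/2}$. With $y_1=x_1-x_2+2i\eta$, Lemma \ref{compare} and \eqref{cov} give
\[ \frac{\ee[|U_k(x_1)U_k(x_2)|^21_\Omega]}{b^4}\lesssim\frac{e^{T_k+v_k/4}}{b^4}\Big|1-\frac{k^2}{y_1^2}\Big|^{1/2}\lesssim\frac{Ke^{-h}}b\Big(1+\frac K{|y_1|}\Big). \]
The same holds for $l$. By Cauchy--Schwarz it then holds for $\ee[|\Pi(x_1)\Pi(x_2)|1_\Omega]$. Since $K/(\theta b)\asymp(\eta+K)^{-1}$, these pairs contribute $O(e^{-h}(e^{h/2}+\log K))$. Their centering terms contribute $O(r/\theta)$, which is smaller. This proves \eqref{claim}.
\end{proof}

\subsection{Central limit theorem for character ratios}\label{finish}

The lemmas can now be combined.

\begin{proof} (Of Theorem \ref{short})
Lemmas \ref{localize} to \ref{variance} show that there is an event $\Omega''$, of probability tending to $1$, such that uniformly for $t$ in the window,
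\begin{equation}\label{qv}
\ee\big[\,|(D_k,D_l)_p-\delta_{k,l}\sigma_{n,k}^2|\,1_{\Omega''}\big]\le O(\delta^{1/4})+o(1).
\end{equation}
Pass to a subsequence along which each $k_i$ is constant or tends to infinity, each $\sigma_{n,k_i}$ converges, and each ratio $k_i/k_j$ converges in $[0,\infty]$. Put $N_k(t)=\Ch_k(\lambda(t))/\sqrt{kn^k}$. Then
\[ \langle N_k,N_l\rangle_n=\sqrt{kl}\int_0^n(t/n)^{(k+l)/2-1}(D_k,D_l)_p\,\frac{dt}n. \]
Let $k,l$ be unbounded lengths. Since $\ee|(D_k,D_l)_p|\le1$, the covariation has $L^1$ norm at most $2\sqrt{kl}/(k+l)$. This tends to $0$ unless $k\asymp l$. If $k\asymp l$, take $K=\min(k,l)$. The times before the window contribute $O(e^{-B})$ in $L^1$. Apply \eqref{qv}, and then let $\delta\to0$ and $B\to\infty$. In all cases $\langle N_k,N_l\rangle_n-\delta_{k,l}\sigma_{n,k}^2\to0$ in probability.

Next we check the Lindeberg condition, with $K=k$. On $\Omega$, for $x$ within $k$ of $I$ and $s\ge\eta$, one has $p([x-s,x+s])\le2s|\Im G(x+is)|\lesssim s/\theta$. Hence $\sum_cp(c)|\kappa_k(z-c)|\lesssim L/(\theta(\eta+K))$. Lemma \ref{compare} gives $\ee[|e^{Z_k}|^31_\Omega]\lesssim b^{9/2}$. So by H\"older's inequality,
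\[ \ee\Big[\sum_cp(c)|\TT_ke^{Z_k}(c)|^31_\Omega\Big]\lesssim\Big(\frac{\theta L}{K(\eta+K)}\Big)^3b^{9/2}\lesssim L^3b^{3/2}. \]
The jumps of $N_k$ are at most $\sqrt{k/n}\,|D_k(c)|$ in size. Use the inequality $(a+a')^21_{|a+a'|>M}\le8|a|^3/M+4a'^2$ with $a=\TT_ke^{Z_k}$, $a+a'=D_k$ and $M=\epsilon\sqrt{n/k}$. By Lemma \ref{localize}, the expected Lindeberg integral on $\Omega''$ is at most
\[ O(e^{-B})+O(\delta^{1/2})+O\big(L^3b^{3/2}\sqrt{K/n}\big)+o(1). \]
The third term is $O(L^3n^{-1/40})$, so the Lindeberg condition holds.

Let $K_0$ be the smallest unbounded length, and let $t_0=n(1-K_0^{-1/2})$. In $L^2$, one has $N_k(t_0)\to0$ for unbounded $k$, and $N_k(n)-N_k(t_0)\to0$ for constant $k$. Apply Theorem \ref{mclt} to linear combinations of the $N_k(t)-N_k(t_0)$ with $k$ unbounded. Its hypotheses survive conditioning on any event which is determined at time $t_0$ and has probability bounded below. So the unbounded lengths have the stated joint limit, and are asymptotically independent of the constant lengths. For the constant lengths, use Kerov's theorem and Lemma \ref{depoisson}.
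\end{proof}

\section{Long Cycles}\label{long}

When $k$ has order $\sqrt n$, the height $\sqrt n/k$ is microscopic, and the argument of Section \ref{clt} is not available. This section proves the following statement instead. The weight $f$ will be needed in Section \ref{several}. From now on $t=n$ and $\theta=\sqrt n$.

\begin{prop}\label{vanish}
If $n^{7/20}\le k\le5\sqrt n$ and $f$ is a fixed polynomial, then $w_k[f]\to0$ in probability.
\end{prop}

Subsection \ref{test} constructs a function $F$ with values in $[0,1]$ which is usually $1$, but is usually $0$ after a particle is moved by $k$. Subsection \ref{bias} shows that $\ee[w_k[f]^2F]$ is small.

\subsection{Detecting a moved particle}\label{test}

Fix $\delta>0$, and put $\eta=n^{1/6}$ and $v=4\log(k/\eta)$. Let $\mathcal P$ be the set of multiples $j$ of $\eta$ such that $j$ and $j-k$ both lie in $[-(2-\delta)\theta,(2-\delta)\theta]$. For $j\in\mathcal P$ put $V^{(j)}=V_k(j+i\eta)$. Let $g$ be smooth, odd and nondecreasing, equal to $0$ on $[0,2+\delta]$ and to $1$ on $[2+2\delta,\infty)$. Put $V^*=\sum_xg(x/\theta)(n_x-1_{x<0})$, which is nonnegative.

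By \eqref{move}, moving a particle from $x-k$ to $x$ adds to $V^{(j)}$ and $V^*$ the amounts
\[ s_j(x)=2\log\Big|1-\frac{k^2}{(j+i\eta-x)^2}\Big|,\qquad s^*(x)=g\Big(\frac x\theta\Big)-g\Big(\frac{x-k}\theta\Big). \]
Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define
\[ F=\psi(V^*)\prod_{j\in\mathcal P}\psi(V^{(j)}-0.96v). \]
For real $x,y$, let $F_x$ be obtained by adding $s^*(x)$ and $s_j(x)$ to the arguments. Let $F_{x,y}$ be obtained by adding the amounts for both $x$ and $y$. These functions are defined whether or not the moves are possible.

\begin{lemma}\label{detect}
$\pp(F=1)\to1$, and $\sum_x\nu_k(x)f(x/\theta)^2\,\ee F_x\le O(\delta^{1/2})+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{edge}, $V^*=0$ with probability tending to $1$. Note that $k/\eta\ge n^{11/60}$ and $v_k=v+O(1)$. Part 1 of Lemma \ref{compare}, with $a=0.96$, gives
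\[ \pp(\Omega,\ V^{(j)}>0.96v)\lesssim(\eta/k)^{2(0.96)^2}\le n^{-0.337}. \]
Since $|\mathcal P|=O(n^{1/3})$, the first claim follows.

Discard a set of $\nu_k$ measure $O(\delta^{1/2})+o(1)$. By the arcsine law one can then assume that $x>-(2-2\delta)\theta$, that $x-k<(2-2\delta)\theta$, and that neither $x$ nor $x-k$ is within $2\delta\theta$ of $\pm2\theta$. If $x>(2+2\delta)\theta$ or $x-k<-(2+2\delta)\theta$, then $s^*(x)\ge1$ and $F_x=0$. Otherwise some $j\in\mathcal P$ is within $\eta$ of $x$, and $s_j(x)=v+O(1)$. Then $F_x=0$ unless $V^{(j)}\le-0.04v+O(1)$. By Lemma \ref{compare} with $a=-0.04$, this has probability $o(1)$.
\end{proof}

\subsection{Weighting by the square of a character}\label{bias}

\begin{lemma}\label{weight}
$\ee[w_k[f]^2F]=\sum_x\nu_k(x)f(x/\theta)^2\,\ee F_x+o(1)$.
\end{lemma}

\begin{proof}
As operators, $Fa_x=a_xF_x$ and $a_y^*F_x=F_{x,y}a_y^*$. By \eqref{comm}, the quantity $k\,\ee[w_k[f]^2F]=\langle A_k[f]\Psi,FA_k[f]\Psi\rangle$ is therefore equal to
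\begin{equation}\label{two}
\sum_xf(\tfrac x\theta)^2\,\ee[(n_{x-k}-n_x)F_x]+\sum_{x,y}f(\tfrac x\theta)f(\tfrac y\theta)\langle a_x^*\Psi,F_{x,y}\,a_y^*\Psi\rangle.
\end{equation}

For each $m\ge1$ one has $\sum_j|s_j^{(m)}(x)|\lesssim L\eta^{-m}$. So the $m$th derivatives in $x$ of $F_x$ and $F_{x,y}$ are $O((L/\eta)^m)$, uniformly in $\lambda$ and $y$. Expand $f(x/\theta)^2F_x$ and $f(x/\theta)F_{x,y}$ in Chebyshev polynomials of $x$ on $[-20\theta,20\theta]$, and truncate at degree $d=\lfloor n^{0.34}\rfloor$. Since $\theta L/(\eta d)\le n^{-c_0}$, the error on this interval is smaller than any power of $n$. Outside the interval, $\|a_x^*\Psi\|$ and $\ee|n_{x-k}-n_x|$ decay exponentially in $|x|$, while the polynomials are at most $e^{o(|x|)}$. Hence using the polynomials in \eqref{two} causes an error of $o(1)$.

After this replacement the second sum vanishes. Indeed $d\le k-2$, so for each fixed $\lambda$ and $y$ the sum over $x$ is $0$ by part 1 of Lemma \ref{second}.

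In the first sum the Chebyshev coefficients are random, but the sum of their squares is bounded. Let $P_m$ be the $m$th Chebyshev polynomial of the interval, with $m\le d$. Up to a constant, $\sum_xP_m(x)(n_{x-k}-n_x)$ is the statistic in part 4 of Lemma \ref{second} for the polynomial $P_m(x+k)-P_m(x)$. Its variance is thus $O(d)$. By Cauchy--Schwarz, replacing $n_{x-k}-n_x$ by its mean $k\nu_k(x)$ changes the first sum by $O(d)$. Since $d=o(k)$, the lemma follows.
\end{proof}

\begin{proof} (Of Proposition \ref{vanish})
For $\epsilon>0$,
\[ \pp(|w_k[f]|>\epsilon)\le\pp(F\ne1)+\epsilon^{-2}\ee[w_k[f]^2F]. \]
Apply Lemmas \ref{detect} and \ref{weight}, and let $\delta\to0$.
\end{proof}

This completes the picture for cycles.

\begin{theorem}\label{main}
Fix $q$, and let $\lambda$ be chosen from the Plancherel measure of $S_n$. As $n\to\infty$, the distance between the laws of
\[ (W_{k_1},\dots,W_{k_q})\qquad\mbox{and}\qquad(\sigma_{n,k_1}\xi_{k_1},\dots,\sigma_{n,k_q}\xi_{k_q}) \]
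tends to $0$, uniformly over $2\le k_1<\dots<k_q\le n$.
\end{theorem}

\begin{proof}
It is enough to consider subsequences along which each length stays in one of three ranges. For the lengths below $n^{7/20}$, use Theorem \ref{short} and part 1 of Lemma \ref{depoisson}. For the others $\sigma_{n,k}\to0$, so it must be shown that $W_k\to0$ in probability. If $k\le5\sqrt n$, then $\widetilde W_k$ is bounded in $L^2$ and tends to $0$ in probability. It therefore tends to $0$ in $L^1$, and part 2 of Lemma \ref{depoisson} applies. If $k>5\sqrt n$, then by \eqref{edge} $\lambda$ has no rim hook of length $k$ with probability tending to $1$.
\end{proof}

\section{Classes with Several Cycles}\label{several}

\begin{theorem}\label{classes}
Fix $q$. Let $C$ be a non-identity conjugacy class of $S_n$ with $m_k$ cycles of length $k$, where $\sum_{k\ge2}m_k\le q$. As $n\to\infty$, the distance between the law of $W_C$ and the law of \eqref{herm} tends to $0$, uniformly over such $C$.
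\end{theorem}

Fourth moments are not available, so the proof uses an exact product formula, which holds once coinciding particle moves are suppressed. Subsection \ref{prod} derives it and Subsection \ref{wick} takes the limit.

Pass to a subsequence along which the nontrivial cycles consist of a fixed partition $\mu$ and of lengths $k_1,\dots,k_q\to\infty$, possibly with a smaller $q$. As in the last proof, one can assume that all $k_i\le5\theta$. We also assume that each $k_i/\theta$ and each $\sigma_{n,k_i}$ converges, and that each $|k_i-k_j|$ is constant or tends to infinity.

Put $w_\mu=\Ch_\mu/(\theta^{|\mu|}\prod_i\sqrt{\mu_i})$. We use the following consequence of the multiplication rules in Sections 4 and 6 of \cite{IO}. As a function of $\lambda$, $w_\mu$ is a polynomial of bounded degree in $|\lambda|/n,w_2,\dots,w_{|\mu|}$. Its coefficients converge as $n\to\infty$, and at $|\lambda|/n=1$ the limiting polynomial is $\prod_jHe_{m_j(\mu)}(w_j)$.

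\subsection{A product formula}\label{prod}

For a polynomial $P$ in $q$ variables, define a function $w[P]$ of $\lambda$ by
\[ w[P]\Psi=(k_1\cdots k_q)^{-1/2}\sum_{x_1,\dots,x_q}P(x/\theta)\,a^{(k_1)}_{x_1}\cdots a^{(k_q)}_{x_q}(w_\mu\Psi). \]
The Murnaghan--Nakayama rule gives $w[1]=\widetilde W_C\prod_{k\ge2}\sqrt{m_k!}$.

\begin{lemma}\label{l2}
If $P$ has bounded degree and bounded coefficients, then
\[ \ee w[P]^2\lesssim\int P(x/\theta)^2\,d\nu_{k_1}\cdots d\nu_{k_q}+o(1), \]
where the implied constant depends only on $q$ and $\mu$.
\end{lemma}

\begin{proof}
Work with wedge products of the $e_j$. Occupied positive indices and vacant negative indices are called excitations. The vector $w_\mu\Psi$ is a constant multiple of $\prod_iA_{\mu_i}[1]\Psi$, so it is a fixed combination of such wedge products.

Let $f$ be a fixed monomial. By the proof of Lemma \ref{second}, $A_k[f]$ is the sum of a part which creates two excitations, as in \eqref{pairs}, and a part which moves an existing excitation. The vectors which occur have boundedly many excitations, all with indices $O(\theta)$. By \eqref{three}, on such vectors the first part has norm $O(\sqrt k)$ and the second has norm $O(1)$.

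So up to a vector of norm $o(1)$, only the creating parts contribute to $w[P]\Psi$. Together they act by exterior multiplication with the tensor whose entries are
\[ (k_1\cdots k_q)^{-1/2}\big\langle e_{i_1}\otimes\dots\otimes e_{i_q},\ P(\mathsf x/\theta)\,e_{j_1+k_1}\otimes\dots\otimes e_{j_q+k_q}\big\rangle, \]
where all $j$'s are negative and all $i$'s are positive. The norm of the result is at most the $\ell^2$ norm of this tensor, times a constant depending on $q$ and $\mu$. The square of the $\ell^2$ norm is at most the stated integral plus $o(1)$, as in part 2 of Lemma \ref{second}.
\end{proof}

Define polynomials $\mathsf N$ and $\mathsf D$ by
\[ \mathsf N(x/\theta)=\prod_{i<j}\frac{(x_j-x_i)(x_j-x_i+k_i-k_j)}{\theta^2}, \]
\[ \mathsf D(x/\theta)=\prod_{i<j}\frac{(x_j-x_i-k_j)(x_j-x_i+k_i)}{\theta^2}. \]
Let $w^\otimes$ be the linear map which sends $f_1(x_1)\cdots f_q(x_q)$ to $\prod_iw_{k_i}[f_i]$.

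\begin{lemma}\label{product}
One has $w[\mathsf DP]=w^\otimes[\mathsf NP\,\Pi]$, where $\Pi$ is a random polynomial of bounded degree with tight coefficients. If all $k_i=o(\theta)$, the coefficients of $\Pi-w_\mu$ tend to $0$ in probability.
\end{lemma}

\begin{proof}
Let $\lambda^{(i)}$ be obtained from $\lambda$ by the moves $x_j\to x_j-k_j$ for $j\le i$. Then
\[ \frac{(a_{x_1}\cdots a_{x_q}w_\mu\Psi)(\lambda)}{\Psi(\lambda)}=r_{x_1}(\lambda)\,r_{x_2}(\lambda^{(1)})\cdots r_{x_q}(\lambda^{(q-1)})\,w_\mu(\lambda^{(q)}), \]
which is $0$ if some move is impossible. Clear denominators in \eqref{move} and take residues. It follows that $\mathsf D(x/\theta)$ times the last expression equals $\mathsf N(x/\theta)\,w_\mu(\lambda^{(q)})\prod_ir_{x_i}(\lambda)$.

It remains to write $w_\mu(\lambda^{(q)})$ as $\Pi(x/\theta)$. For fixed $j$, Frobenius' formula and \eqref{move} give
\[ \Ch_j(\lambda^{(q)})=-\frac1{2\pi ij}\oint R_j(z)\prod_{a=1}^q\Big(1+\frac{jk_a}{(z-x_a-j)(z-x_a+k_a)}\Big)dz, \]
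where $R_j$ belongs to $\lambda$. Expanding at infinity shows that this is a polynomial in $x$ of bounded degree. Assume \eqref{edge}, take complex $x_a$ with $|x_a|\le\theta$, and integrate over $|z|=20\theta$, where $R_j=O(\theta^j)$. This shows that $w_j(\lambda^{(q)})-w_j(\lambda)$, as a polynomial in $x/\theta$, has coefficients $O(\sum_ak_a/\theta)$. Since $|\lambda^{(q)}|/n\to1$ in probability, the lemma follows from the description of $w_\mu$ above.
\end{proof}

\subsection{Limit theorem for general classes}\label{wick}

\begin{proof} (Of Theorem \ref{classes})
Under $\nu_{k_1}\times\dots\times\nu_{k_q}$, the vector $x/\theta$ converges with all moments to a product $\nu$ of compactly supported laws without atoms. The polynomial $\mathsf D$ converges to a polynomial $\mathsf D_\infty$ which is nonzero $\nu$-almost everywhere. So the polynomial multiples of $\mathsf D_\infty$ are dense in $L^2(\nu)$. Given $\epsilon>0$, choose $P$ with $\|1-\mathsf D_\infty P\|_{L^2(\nu)}<\epsilon$. By Lemma \ref{l2},
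\begin{equation}\label{close}
\limsup\ \ee\big(w[1]-w[\mathsf DP]\big)^2\lesssim\epsilon^2.
\end{equation}

Suppose first that some $k_i\ge n^{7/20}$. By Lemma \ref{product}, $w[\mathsf DP]$ is a finite sum of products $\prod_jw_{k_j}[f_j]$ with tight coefficients. Every factor is bounded in $L^2$, and the $i$th factor tends to $0$ in probability by Proposition \ref{vanish}. With \eqref{close} this shows that $\widetilde W_C\to0$ in probability, hence in $L^1$. By Lemma \ref{depoisson}, $W_C\to0$ in probability. Since $\sigma_{n,k_i}\to0$, the same is true of \eqref{herm}.

Now suppose that all $k_i<n^{7/20}$. Then $\nu$ is a product of arcsine laws, and both $\mathsf N$ and $\mathsf D$ converge to $\mathsf D_\infty=\prod_{i<j}(x_i-x_j)^2$. Apply Theorem \ref{short} and part 5 of Lemma \ref{second}. They show that the $w_{k_i}[f]$ converge jointly to centered Gaussian variables $\zeta_i[f]$, and that $w_\mu$ converges to an independent variable $\Xi=\prod_jHe_{m_j(\mu)}(\xi_j)$. With $\sigma_i=\lim\sigma_{n,k_i}$, one has
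\[ \ee\,\zeta_i[f]\zeta_j[g]=\frac{\sigma_i^2}\pi\int_0^\pi(fg)(2\cos\phi)\cos((k_i-k_j)\phi)\,d\phi \]
if $|k_i-k_j|$ is constant, and the covariance is $0$ otherwise. By Lemma \ref{product}, $w[\mathsf DP]$ converges in law to $\Xi\,\zeta^\otimes[\mathsf D_\infty P]$, where $\zeta^\otimes$ is defined like $w^\otimes$.

Let $\zeta^\diamond$ be the same map with Wick products in place of ordinary products. By Wick's formula, $\zeta^\otimes-\zeta^\diamond$ is a sum of terms in which at least one pair $i,j$ is contracted. By the covariance formula, such a term depends only on the restriction of the polynomial to $x_i=x_j$, where $\mathsf D_\infty$ vanishes. Hence $\zeta^\otimes[\mathsf D_\infty P]=\zeta^\diamond[\mathsf D_\infty P]$.

The map $\zeta^\diamond$ has norm at most $\sqrt{q!}$ from $L^2(\nu)$ to $L^2(\pp)$. Letting $\epsilon\to0$ in \eqref{close} therefore shows that $w[1]$ converges in law to $\Xi\,\zeta^\diamond[1]$. The variables $\zeta_i[1]$ are equal for equal lengths and independent for distinct lengths, and the $m$th Wick power of $\sigma\xi$ is $\sigma^mHe_m(\xi)$. Dividing by $\prod_k\sqrt{m_k!}$ and applying part 1 of Lemma \ref{depoisson} gives \eqref{herm}.
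\end{proof}

\end{document}
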